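\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\sgbar}{\overline{S}_g}
\newcommand{\ugbar}{\overline{U}_g}
\newcommand{\pgbar}{\overline{P}_{g-1,g}}

\title{On the embedding of spin moduli spaces in higher rank and in positive characteristic}
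\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
C.~Fontanari proved that the complex moduli space of spin curves $\sgbar$ injects into Caporaso's compactified Picard variety $\pgbar$. We show that in characteristic zero this is the rank one case of a closed embedding which exists in every rank and for curves with arbitrary singularities. In odd characteristic $p$ the injection is a closed embedding if $p>2g$, and it is not one if $p\le g-2$. It is a closed embedding over every closed substack of $\mgbar$ if and only if $p>2g$.
\end{small}

\section{Introduction}
A theta characteristic on a smooth curve of genus $g$ is a line bundle of degree $g-1$, so the moduli space of smooth spin curves lies in the universal Picard variety. These spaces have modular compactifications $\sgbar$ and $\pgbar$, due to M.~Cornalba \cite{Co} and L.~Caporaso \cite{Ca}. Over the complex numbers, C.~Fontanari showed that the inclusion extends to an injective morphism
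$$
f:\sgbar\longrightarrow\pgbar
$$
(see \cite{Fo}, Theorems~1 and~2). Later Caporaso, Casagrande and Cornalba \cite{CCC} proved that for roots of order at least three the corresponding map is not even regular. Square roots are special because they are self-dual sheaves, and self-duality makes sense in every rank, as in D.~Mumford's paper \cite{Mu}. It is therefore natural to ask whether the moduli space of self-dual sheaves is a closed subscheme of the moduli space of all sheaves, whatever the rank and the characteristic.

In section~\ref{rank} we show that the answer is positive in characteristic zero, for every family of Cohen--Macaulay curves (see Theorem~\ref{families}). In particular, we obtain in every rank a closed embedding into R.~Pandharipande's compactification \cite{Pa} of the universal moduli space of bundles. Its image is the closure of the locus coming from smooth curves, and we list its points (see Theorem~\ref{stable}). The closest earlier result is due to O.~Serman \cite{Se}, who treated one fixed smooth curve by means of \'etale slices and quivers. We follow him in reducing to C.~Procesi's theorem on orthogonal invariants. Our reduction is global, and so it does not see the singularities of the curve. It combines the theta functions of L.~\'Alvarez-C\'onsul and A.~King \cite{AK} with the description of sheaves without cohomology by polynomial matrices, familiar from A.~Beauville's work \cite{Be}.

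In positive characteristic the answer is negative, already in rank one. In section~\ref{local} we compute $f$ on complete local rings, starting from the work of S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani \cite{CKV}. The only possible obstruction turns out to come from automorphisms of order $p$ (see Proposition~\ref{tame}), and in section~\ref{wild} we show that it does occur. The embedding property holds over all closed substacks of $\mgbar$ exactly when $p>2g$ (see Theorem~\ref{sharp}). If $p\le g-2$, it fails for $f$ itself: the closures of the even and odd spin loci in $\pgbar$ are not normal, and Cornalba's space is their normalization (see Theorem~\ref{failure}). We do not decide whether $f$ itself is a closed embedding for $g-1\le p\le 2g-1$, and we treat higher rank only in characteristic zero.

The ground field $k$ is algebraically closed of characteristic $p\ne2$, possibly $p=0$, and $g\ge2$.

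\section{Notation and preliminaries}\label{notation}
A \emph{curve} is a projective Cohen--Macaulay scheme of pure dimension one. Families of curves are flat and projective. A coherent sheaf $E$ on a curve $X$ will be called \emph{semistable} if $\chi(E)=0$ and $\chi(E')\le0$ for every subsheaf $E'$. This is Simpson semistability for any polarization. Semistable sheaves are pure, and they form an abelian category of finite length. Its simple objects are called \emph{stable} and its semisimple objects \emph{polystable}. We write $\mathrm{gr}\,E$ for the sum of the composition factors of $E$. The functor
$$
E\longmapsto E^D:=\mathcal{H}om(E,\omega_X)
$$
is an exact duality of this category, and in flat families it commutes with base change.

A \emph{spin sheaf} is a semistable sheaf $E$ with a symmetric bilinear form $b:E\otimes E\to\omega_X$ which induces an isomorphism $E\to E^D$.

Let $X\to Z$ be a family of curves over a scheme of finite type over $k$, with a relatively very ample bundle $\OO(1)$. Fix a Hilbert polynomial, and let $\cU_Z$ and $\cS_Z$ be the stacks of semistable sheaves and of spin sheaves on the fibres. Geometric invariant theory gives a moduli space $\cU_Z\to U_Z$, projective over $Z$, whose closed points correspond to polystable sheaves (see \cite{Si}, \cite{La}). The \emph{moduli space} of a stack affine over $\cU_Z$ is the relative spectrum over $U_Z$ of the direct image of its structure sheaf. Since $\cS_Z\to\cU_Z$ is affine, we get a morphism
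$$
f_Z:S_Z\longrightarrow U_Z .
$$
All these spaces are adequate moduli spaces in the sense of \cite{Al}. Hence they depend only on the stacks and commute with flat base change.

A sheaf on a stable curve has \emph{rank $n$} if it has rank $n$ on every component; this condition is open and closed. Let $\cU_g(n)$ and $\cS_g(n)$ be the stacks over $\mgbar$ of semistable sheaves and of spin sheaves of rank $n$, and let
$$
f_n:\sgbar(n)\longrightarrow\ugbar(n)
$$
be the morphism between their moduli spaces. The target is Pandharipande's space in degree $n(g-1)$. \'Etale locally on its coarse space, $\mgbar$ has the form $[Z/H]$ with $H$ finite, and there $f_n$ is the rank $n$ part of $S_Z/H\to U_Z/H$.

For $n=1$ we have $\ugbar(1)=\pgbar$ (see \cite{Pa}, \S10, and \cite{EP}). By \cite{Ja}, $\cS_g(1)$ is a smooth proper Deligne--Mumford stack whose coarse space is Cornalba's $\sgbar$ (see also \cite{CCC}). In particular $\sgbar$ is normal, and it is finite over the coarse moduli space of stable curves. We call the points of $\cS_g(1)$ \emph{spin curves} and put $f=f_1$. Up to tensoring with a power of $\omega$, this is the morphism of \cite{Fo}, because the two agree on smooth curves. For a closed substack $\cZ\subseteq\mgbar$, not necessarily reduced, we denote by $f_\cZ$ the morphism between the moduli spaces of the restrictions of $\cS_g(1)$ and $\cU_g(1)$ to $\cZ$.

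For a stable curve $C$, we write $(R,\m)$ for its universal deformation ring and $\cC$ for the universal formal deformation. At a node $e$ it has equation $uv=t_e$, and the $t_e$ are part of a regular system of parameters of $R$. If $\Lambda$ is an Artin local $R$-algebra, the punctured neighbourhood of $e$ in $\cC_\Lambda$ has ring $\Lambda((u))\times\Lambda((v))$. We shall glue along these neighbourhoods by formal patching (see \cite{BL}).

\section{Spin sheaves in $\ugbar(n)$}\label{rank}
In this section $p=0$.

\begin{Lemma}\label{theta}
Let $E$ be a semistable sheaf on the fibre of $X\to Z$ over a closed point. After shrinking $Z$ around that point, there is a vector bundle $F$ of constant positive rank on $X$, with a nondegenerate symmetric $\OO_X$-valued form, such that

(i) $\chi(F\otimes E')=\mathrm{rk}(F)\,\chi(E')$ for every coherent sheaf $E'$ on a fibre;

(ii) $H^0(F\otimes E)=H^1(F\otimes E)=0$.
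\end{Lemma}

\begin{proof}
Put $E_1=E\oplus E^D$. By \cite{AK}, Theorem~7.2, for $m\gg l\gg0$ there are $a,c>0$ and a map $\delta:\OO(l)^{a}\to\OO(m)^{c}$ on the fibre which induces a bijection
$$
H^0(E_1(l))^{a}\longrightarrow H^0(E_1(m))^{c}.
$$
Since $\chi(E_1)=0$, we have $al=cm$, and so $a>c$. Bijectivity is an open condition on $\delta$. A general $\delta$ is surjective, because $\OO(m-l)$ is globally generated and the $c\times a$ matrices of rank less than $c$ have codimension at least two. For $m-l$ large, $\delta$ extends to a surjection on $X$ after shrinking $Z$. Let $F_0$ be its kernel.

The equality $al=cm$ gives (i) for $F_0$ and for $F_0^\vee$. By construction $F_0\otimes E$ and $F_0\otimes E^D$ have no cohomology, and by Serre duality neither has $F_0^\vee\otimes E$. Take $F=F_0\oplus F_0^\vee$ with the hyperbolic form.
\end{proof}

\begin{Theorem}\label{families}
Assume $p=0$. For every family of curves $X\to Z$ and every Hilbert polynomial, $f_Z:S_Z\to U_Z$ is a closed embedding.
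\end{Theorem}

\begin{proof}
The statement is local on $U_Z$. Fix a closed point of $U_Z$, shrink $Z$ to an affine scheme, and apply Lemma~\ref{theta} to the corresponding polystable sheaf. Let $\cU_F\subseteq\cU_Z$ be the open substack of sheaves $E$ such that $F\otimes E$ has no cohomology, and let $\cS_F$ be its inverse image in $\cS_Z$.

Suppose that $F\otimes E$ has no cohomology and $E'\subseteq E$. Then $H^0(F\otimes E')=0$. By (i) we get $\chi(E')\le0$, with equality only if $F\otimes E'$ has no cohomology. Thus the vanishing condition implies semistability, and it holds for a semistable sheaf if and only if it holds for all its composition factors. It follows that $\cU_F$ is the inverse image of an open neighbourhood of the chosen point. We now present $\cU_F$ and $\cS_F$ by matrices.

After shrinking $Z$ again, two general sections of $\OO(1)$ define a finite morphism $\pi:X\to\P^1_Z$. The sheaf of algebras $\mathcal{A}=\pi_*\mathcal{E}nd(F)$ carries the adjoint involution $a\mapsto a^*$. By Morita equivalence, the functor
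$$
E\longmapsto M=\pi_*(F\otimes E)
$$
identifies coherent sheaves on $X$ with coherent left $\mathcal{A}$-modules, compatibly with any base change $Z'\to Z$. The sheaf $E$ is flat with pure one-dimensional fibres if and only if $M$ is locally free on $\P^1_{Z'}$. In that case, $F\otimes E$ has no cohomology on the fibres if and only if the evaluation map identifies $M$ with $V\otimes\OO(-1)$, where $V$ is the direct image of $M(1)$ on $Z'$ and is a vector bundle. The rank $N$ of $V$ is determined by the Hilbert polynomial, and conversely. Therefore
$$
\cU_F=[\Rep/GL_N],
$$
where $\Rep$ is the $Z$-scheme of algebra homomorphisms $\varrho:\mathcal{A}\to \mathrm{Mat}_N(\OO_{\P^1})$.

For $q\gg0$, choose finitely many sections $a_i$ which generate $\mathcal{A}(q)$ as a module and are permuted by $*$. Each $\varrho(a_i)$ is a binary form of degree $q$ with matrix coefficients. Call all these coefficients $W_1,\dots,W_r$. They embed $\Rep$ as a closed subscheme of $Z\times \mathrm{Mat}_N^{\,r}$, on which $GL_N$ acts by simultaneous conjugation.

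Duality for the finite morphism $\pi$, together with the form on $F$, gives
$$
\pi_*(F\otimes E^D)=\mathcal{H}om(M,\omega_{\P^1}),
$$
where $a\in\mathcal{A}$ acts on the right-hand side as the transpose of $a^*$. So bilinear forms $b:E\otimes E\to\omega$ correspond bijectively to bilinear forms $\beta:M\otimes M\to\omega_{\P^1}$ satisfying $\beta(am,m')=\beta(m,a^*m')$. Explicitly,
$$
\beta(\varphi\otimes e,\varphi'\otimes e')=\mathrm{tr}_\pi\big((\varphi,\varphi')\,b(e,e')\big).
$$
This correspondence preserves symmetry and nondegeneracy. Since $\omega_{\P^1}=\OO(-2)$, a form $\beta$ on $V\otimes\OO(-1)$ is just a form on $V$. A nondegenerate symmetric form on $V$ has an orthonormal basis \'etale locally. Therefore
$$
\cS_F=[\Rep^*/O_N],
$$
where $\Rep^*\subseteq\Rep$ is the closed subscheme defined by $\varrho(a^*)=\varrho(a)\tp$.

It remains to show that $\OO(\Rep)^{GL_N}\to\OO(\Rep^*)^{O_N}$ is surjective. As $O_N$ is linearly reductive, the target is a quotient of $\OO(Z)\otimes k[\mathrm{Mat}_N^{\,r}]^{O_N}$. By \cite{Pr}, Theorem~7.1, the ring $k[\mathrm{Mat}_N^{\,r}]^{O_N}$ is generated by traces of words in the $W_j$ and their transposes. On $\Rep^*$ each $W_j\tp$ equals some $W_{j'}$. So these traces are restrictions of $GL_N$-invariant functions.
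\end{proof}

A self-dual stable sheaf has a nondegenerate $\omega$-valued form, unique up to a scalar. This form is either symmetric or alternating, and we call the sheaf \emph{symmetric} or \emph{alternating} accordingly.

\begin{Theorem}\label{stable}
Assume $p=0$. For every $n\ge1$, the morphism $f_n$ is an isomorphism from $\sgbar(n)$ onto the closure in $\ugbar(n)$, with its reduced structure, of the locus of spin sheaves on smooth curves. A polystable sheaf $E$ of rank $n$ lies in this closure if and only if $E\cong E^D$ and every alternating stable summand of $E$ has even multiplicity.
\end{Theorem}

\begin{proof}
Taking invariants under a finite group is exact, so $f_n$ is a closed embedding by Theorem~\ref{families}.

A polystable sheaf as in the statement is a sum of symmetric stable sheaves and of sheaves $E_1\oplus E_1^D$, so it underlies a spin sheaf. Conversely, let $(E,b)$ be a spin sheaf and let $E_1\subseteq E$ be stable. The map $E_1\to E_1^D$ is either an isomorphism or zero. In the first case $E_1$ is symmetric and $E=E_1\oplus E_1^\perp$. In the second case $E_1^\perp/E_1$ is a spin sheaf and
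$$
\mathrm{gr}\,E=E_1\oplus E_1^D\oplus\mathrm{gr}(E_1^\perp/E_1).
$$
By induction on the length, $\mathrm{gr}\,E$ is as in the statement. This describes the image of $f_n$.

Finally, the next two Lemmas show that $\cS_g(n)$ is reduced and that the locus of smooth curves is dense in it. Both properties pass to $\sgbar(n)$.
\end{proof}

The following local model is due to G.~Faltings \cite{Fa}, who also obtained flatness. We include short proofs of what we need. For $a\ge0$ set
$$
Y_a=\{(W,t)\in \mathrm{Mat}_a\times\mathbb{A}^1:\ WW\tp=W\tp W=t\cdot1\}.
$$

\begin{Lemma}\label{model}
Locally in the smooth topology, $\cS_g(n)$ is isomorphic to a product of schemes $Y_a$, one for each node $e$. The function $t$ on the factor indexed by $e$ corresponds to $t_e$.
\end{Lemma}

\begin{proof}
Away from the nodes, a spin sheaf is a torsor under a smooth group. Hence it lifts along nilpotent extensions over affine open sets, and any two liftings are isomorphic on punctured neighbourhoods. By patching, any choice of liftings at the completed nodes is induced by a global lifting. So it is enough to show that $Y_a$ carries a versal deformation at one node.

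Put $\zeta=u+v$ and $\vartheta=u-v$. Over an Artin ring $\Lambda$, the complete local ring of the curve is $\Lambda[[\zeta]][\vartheta]/(\vartheta^2-\zeta^2+4t)$. On the closed fibre, the completion of $E$ is the sum of a free module and of $k[[u]]^a\oplus k[[v]]^a$. No homomorphism from the latter module to $\omega$ is surjective, so $b$ is unimodular on the free summand. In any deformation this summand lifts to an orthogonal direct summand with an orthonormal basis, and we may discard it.

By finite duality, a deformation is now a free $\Lambda[[\zeta]]$-module of rank $2a$ with a unimodular symmetric form and a self-adjoint operator $\vartheta$ such that $\vartheta^2=\zeta^2-4t$. We may take the form to be $\mathrm{diag}(1_a,-1_a)$, with $\vartheta=\mathrm{diag}(\zeta,-\zeta)$ on the closed fibre. The operator
$$
\vartheta(W)=\begin{pmatrix}\zeta&2W\\-2W\tp&-\zeta\end{pmatrix}
$$
defines a deformation over $Y_a$.

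To check versality, let $I\subset\Lambda$ be an ideal killed by the maximal ideal. Suppose that $\vartheta=\vartheta(W)+\delta$, where $\delta$ is self-adjoint with entries in $I[[\zeta]]$. Conjugation by the isometry $\left(\begin{smallmatrix}1&K\\K\tp&1\end{smallmatrix}\right)$, where $K$ has entries in $I[[\zeta]]$, changes the upper right block of $\delta$ by $-2\zeta K$. So we may make this block constant and absorb it into $W$. Then $\delta=\mathrm{diag}(\delta_1,\delta_2)$, and the equation for $\vartheta^2$ reads
$$
\zeta\delta_1=2(WW\tp-t),\qquad -\zeta\delta_2=2(W\tp W-t).
$$
The right-hand sides do not involve $\zeta$. Hence $\delta=0$ and $(W,t)\in Y_a(\Lambda)$.
\end{proof}

\begin{Lemma}\label{monoid}
The function $t$ is not a zero divisor on $Y_a$, and $Y_a$ is reduced.
\end{Lemma}

\begin{proof}
This is a classical argument (compare \cite{Do}). The open set $t\neq0$ is the smooth group of orthogonal similitudes, so the first assertion implies the second. Let $a\ge1$. Eliminating $t=\mathrm{tr}(WW\tp)/a$, we write $\OO(Y_a)=k[\mathrm{Mat}_a]/I$ with $I$ homogeneous. Since $t=1$ on $O_a$, it suffices to show that a form of degree $d$ which vanishes on $O_a$ lies in $I$.

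Put $V=k^a$. The dual of $k[\mathrm{Mat}_a]_d$ is the commutant of the symmetric group $\mathfrak{S}_d$ in $\End(V^{\otimes d})$, and evaluation at $W$ corresponds to $W^{\otimes d}$. Let $c\in\End(V\otimes V)$ be given by $c(v\otimes v')=(v,v')\sum e_i\otimes e_i$. The entries of $[c,W\otimes W]$ lie in $I$. So an element of $I_d^\perp$ commutes with $\mathfrak{S}_d$ and, if $d\ge2$, with $c\otimes1$. By Brauer's theorem \cite{Br} these operators generate the commutant of $O_a$. By the double commutant theorem, $I_d^\perp$ is therefore contained in the span of the evaluations at points of $O_a$, as required.
\end{proof}

\section{Local rings at a spin curve}\label{local}
From now on $n=1$, and $p\ne2$ is arbitrary. Fix a spin curve $\xi=(C,E,b)$. Let $\nu:\tilde C\to C$ be the normalization at the set $\Sigma$ of nodes where $E$ is not free. Then $E=\nu_*\eta$ for a line bundle $\eta$, and $b$ amounts to an isomorphism $\eta^{\otimes2}\cong\omega_{\tilde C}$. Let $\Gamma$ be the graph whose vertices are the connected components of $\tilde C$ and whose edges are the nodes in $\Sigma$. We orient each edge from the $u$-branch to the $v$-branch.

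The summands of $E$ indexed by the vertices are stable. Indeed, the largest subsheaf supported on a subcurve $C'\subset\tilde C$ has $\chi=-\frac12\vert C'\cap\overline{\tilde C\setminus C'}\vert$. So $E$ is polystable, and
$$
\Aut(E)=(k^*)^{V(\Gamma)},\qquad\Aut(E,b)=\{\pm1\}^{V(\Gamma)}.
$$
Any two forms on $E$ differ by an automorphism of $E$. Hence in every characteristic the finite morphisms $f_Z$ and $f_\cZ$ are injective on closed points, as in \cite{Fo}. They are closed embeddings if and only if they are surjective on complete local rings.

Let $Z$ be an \'etale chart of $\mgbar$ at $C$, and let
$$
\rho:A\longrightarrow B
$$
be the map of $R$-algebras induced by $f_Z$ on the complete local rings of $U_Z$ and $S_Z$ at $\xi$. The slice theorem holds in every characteristic at a closed orbit whose stabilizer is a torus (see \cite{BR}, Proposition~7.6). As in the proof of \cite{CKV}, Theorem~A, it identifies $A$ with the $\Aut(E)$-invariants of an equivariant miniversal deformation ring of $(C,E)$. Likewise, $B$ is the ring of $\Aut(E,b)$-invariants of the universal deformation ring of $\xi$. Both groups are linearly reductive, so these constructions commute with base change.

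Let $G\subseteq\Aut(C)$ be the stabilizer of the isomorphism class of $E$. If $\cZ$ is defined at $C$ by the ideal $J\subseteq R$, then $f_\cZ$ is given on complete local rings by
\begin{equation}\label{invariants}
(A/JA)^G\longrightarrow(B/JB)^G.
\end{equation}

We view an element $\gamma\in H_1(\Gamma,\Z/2)$ as a set of edges. Put
$$
\tilde B=R[s_e:e\in\Sigma]/(s_e^2-t_e),\qquad s^\gamma=\prod_{e\in\gamma}s_e.
$$

\begin{Lemma}\label{weights}
(i) There are decompositions
$$
A=\prod_{z\in H_1(\Gamma,\Z)}A_z,\qquad
B=\bigoplus_{\gamma\in H_1(\Gamma,\Z/2)}B_\gamma\subseteq\tilde B.
$$
Here $A_0=R[[w]]$ for a set $w$ of $h^1(\OO_{\tilde C})$ variables, $A_z$ is a free $A_0$-module on one generator $m_z$, and $B_\gamma=Rs^\gamma$. We have $\rho(w)=0$ and $\rho(m_z)=\prod_e s_e^{\vert z_e\vert}$.

(ii) There is a $G$-equivariant homomorphism from the torus $H^1(\Gamma,\mathbb{G}_m)$ to the relative Picard group of $\cC$, extending the usual one for $C$. Through tensor product, this torus acts on $A_z$ by the character $z$. In particular, $G$ permutes the $A_z$ and the $B_\gamma$ according to its action on homology.

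(iii) Let $e',e''\in\tilde C$ be the two branches at $e$. An automorphism of $\xi$ which preserves the orientations of the edges permutes the $s_e$ up to units. On leading coefficients it acts as it does on the lines $\eta_{e'}\otimes\eta_{e''}$.
\end{Lemma}

\begin{proof}
The deformation ring of $\xi$ is isomorphic to $\tilde B$ (see \cite{Ja}), and the miniversal ring of $(C,E)$ is isomorphic to
$$
\tilde A=R[[x_e,y_e,w]]/(x_ey_e-t_e)_{e\in\Sigma}
$$
(see \cite{CKV}). We construct compatible families over these two rings.

On $\cC\setminus\Sigma$, the bundle $\eta$ extends uniquely to a square root of $\omega$. On the two punctured branches at $e\in\Sigma$, choose generators $\alpha$ and $\beta$ of this root with $\alpha^2=du$ and $\beta^2=-dv$. Glue in the module with generators $\alpha,\beta$ and relations
\begin{equation}\label{relations}
u\beta=x_e\alpha,\qquad v\alpha=y_e\beta.
\end{equation}
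This module is flat, and it is free on $\alpha$ and on $\beta$ respectively over the two punctured branches. Then tensor with a line bundle depending on $w$ which is trivial for $w=0$ and whose Kodaira--Spencer classes map to a basis of $H^1(\OO_{\tilde C})$. The sequence
$$
0\to H^1(\OO_{\tilde C})\to\mathrm{Ext}^1(E,E)\to\bigoplus_{e\in\Sigma}k^2\to0
$$
shows that the resulting family over $\tilde A$ has bijective Kodaira--Spencer map. A surjective endomorphism of a noetherian ring is bijective, so the family is miniversal.

Now set $w=0$ and $x_e=y_e=s_e$. The form extends across the nodes by
$$
b(\alpha,\alpha)=u\,\omega_0,\qquad b(\alpha,\beta)=s_e\,\omega_0,\qquad b(\beta,\beta)=v\,\omega_0,
$$
where $\omega_0=du/u=-dv/v$. By the same argument, this is the universal deformation of $\xi$.

Given scalars $\lambda=(\lambda_e)$, let $L_\lambda$ be the line bundle glued from trivial bundles with transition functions $1$ on the $u$-branch and $\lambda_e$ on the $v$-branch of each $e$. It does not depend on the coordinates, and it depends only on the class of $\lambda$ in $H^1(\Gamma,\mathbb{G}_m)$. This gives the homomorphism in (ii). Tensoring with $L_\lambda$ rescales $\beta$. With the appropriate sign convention, it therefore acts by
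$$
(x_e,y_e,w)\longmapsto(\lambda_ex_e,\lambda_e^{-1}y_e,w).
$$
The group $\Aut(E)$ acts by the same formula, with $\lambda$ a coboundary.

Every element of $\tilde A$ is uniquely a series $\sum_{z\in\Z^\Sigma}a_zm_z$, where $a_z\in R[[w]]$ and
$$
m_z=\prod_{z_e>0}x_e^{z_e}\prod_{z_e<0}y_e^{-z_e}.
$$
The monomial $m_z$ is $\Aut(E)$-invariant exactly when $z$ is a cycle. Similarly, a square-free monomial in the $s_e$ is $\Aut(E,b)$-invariant exactly when its support is a cycle modulo $2$. This proves (i) and the assertions of (ii) about $A$. Every $\gamma$ is an edge-disjoint union of circuits, so it is the reduction of a cycle $z$ with entries in $\{0,\pm1\}$. For this cycle $\rho(A_z)=B_\gamma$, which gives the assertion about $B$.

Finally, an automorphism of $\xi$ permutes the ideals $(t_e)$, and hence their radicals $(s_e)$. Suppose that it multiplies the leading terms of $\alpha$ and $\beta$ by $a$ and $c$. Then it multiplies that of $u$ by $a^2$, and by (\ref{relations}) it multiplies that of $s_e$ by $ac$. This is (iii).
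\end{proof}

\begin{Proposition}\label{tame}
In rank one, $f_Z$ is a closed embedding for every family of stable curves over a scheme $Z$ of finite type. The map (\ref{invariants}) is surjective if the order of $G$ is invertible in $k$, or if $\Gamma$ is a tree.
\end{Proposition}

\begin{proof}
We have just seen that every $B_\gamma$ is the image of some $A_z$. So $\rho$ is surjective, and the first statement follows by base change. If $\vert G\vert$ is invertible, we average over $G$. If $\Gamma$ is a tree, then $B=R$, and the structure map $R\to A$ is an equivariant section of $\rho$.
\end{proof}

\section{Spin curves in $\pgbar$ in characteristic $p$}\label{wild}
In this section $p$ is an odd prime, and $h=(p-1)/2$.

\begin{Theorem}\label{sharp}
The morphism $f_\cZ$ is a closed embedding for every closed substack $\cZ\subseteq\mgbar$ if and only if $p>2g$. In particular, $f:\sgbar\to\pgbar$ is a closed embedding if $p>2g$.
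\end{Theorem}

\begin{proof}
Let $p>2g$, and suppose that $C$ has an automorphism of order $p$. By \cite{DM}, Theorem~1.13, $\Aut(C)$ acts faithfully on $\Pic^0(C)$, and hence on its $\ell$-adic Tate module. This module has rank $2g-b_1$, where $b_1$ is the first Betti number of the dual graph of $C$. Taking $\ell$ to be a primitive root modulo $p$, we get $p-1\le2g-b_1$. So $b_1=0$ and $\Gamma$ is a tree. Thus Proposition~\ref{tame} applies at every spin curve.

Now let $p\le2g$, so that $h\le g-1$. We construct a closed substack of length two for which (\ref{invariants}) is not surjective.

\emph{The substack.} Let $T$ be the smooth curve $y^2=x^p-x$ of genus $h$, with its point $\infty$. Let $\sigma$ be the automorphism $x\mapsto x+1$, and let $\iota$ be the involution $y\mapsto-y$. Let $D$ be an irreducible rational curve with $g-h$ nodes, and let $q\in D$ be a general point. The group $\Aut(D,q)$ is trivial, unless $g-h=1$, when it has order two. Let $C$ be obtained by gluing $\infty$ to $q$. Take $\Sigma$ to be the set of all nodes, with $\eta=\OO((h-1)\infty)$ on $T$ and $\eta=\OO(-1)$ on the normalization of $D$. Then
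$$
G=\Aut(C)=\Aut(T,\infty)\times\Aut(D,q),
$$
and $\iota$ is central in $G$.

Use the coordinate $u=x^{-1/2}$ at $\infty$, and a coordinate $v$ at $q$ on which $\Aut(D,q)$ acts by signs. Let $\cC_\epsilon$ be the deformation over $k[\epsilon]$, $\epsilon^2=0$, obtained by gluing $uv=\epsilon$ to the trivial deformation of $C\setminus\{q\}$. Its complete local ring at $q$ is the closed $k[\epsilon]$-subalgebra of $k[\epsilon]((u))\times k[\epsilon]((v))$ generated by $(u,\epsilon/v)$ and $(\epsilon/u,v)$.

An element of $G$ acts on $x$ by an affine transformation, so it sends $(u,v)$ to $(cu+O(u^3),\pm v)$. If we let it send $\epsilon$ to $\pm c\epsilon$, it preserves this subalgebra. So $G$ acts on $\cC_\epsilon$, with $\sigma(\epsilon)=\epsilon$ and $\iota(\epsilon)=-\epsilon$. The kernel $J$ of the classifying surjection $R\to k[\epsilon]$ is therefore $G$-stable, and it defines a closed substack $\cZ$.

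\emph{An invariant of $B/JB$.} Fix a node $e$ of $D$, and let $\gamma=\{e\}$. By Lemma~\ref{weights}~(iii), $\Aut(T,\infty)$ acts trivially on $B_\gamma/\m B_\gamma$. If $g-h=1$, so does the involution of $D$. Indeed, write it as $\zeta\mapsto1/\zeta$, with the branches of $e$ at $0$ and $\infty$, and take $\alpha=\sqrt{d\zeta}$ and $\beta=\alpha/\zeta$. The involution lifts to $(\alpha,\beta)\mapsto\sqrt{-1}\,(\beta,\alpha)$. It thus interchanges the relations (\ref{relations}) and fixes the leading term of $s_e$.

Since $\iota(\epsilon)=-\epsilon$, the $\iota$-fixed subspace of $B_\gamma/JB_\gamma$ maps isomorphically onto $B_\gamma/\m B_\gamma$. This map is $G$-equivariant because $\iota$ is central. Hence $B_\gamma/JB_\gamma$ has a $G$-invariant generator $\phi$.

\emph{The invariant does not lift.} Suppose that $\phi=\rho(a)$ with $a=\sum a_z\in(A/JA)^G$. Each $a_z$ is $\sigma$-invariant, since $\sigma$ acts trivially on $\Gamma$. Only $z=\pm e$ can contribute to $B_\gamma/\m B_\gamma$. So for one of these two cycles $z$, the element $a_z$ generates $A_z/JA_z$ over $A_0/JA_0$.

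The group $\Pic^0(\cC_\epsilon/k[\epsilon])$ acts on the compactified Jacobian by tensor product. Its Lie algebra $H^1(\cC_\epsilon,\OO)$ therefore acts on $A/JA$ by $k[\epsilon]$-derivations. These commute with the torus of Lemma~\ref{weights}~(ii), so they preserve $A_z/JA_z$. Hence
$$
\partial\longmapsto\rho\big(\partial(a_z)/a_z\big)\in B_0/JB_0=k[\epsilon]
$$
is a $\sigma$-invariant linear form on $H^1(\cC_\epsilon,\OO)$. By Serre duality it is a $\sigma$-invariant section $\theta$ of $\omega_{\cC_\epsilon/k[\epsilon]}$.

By Lemma~\ref{weights}~(ii), the restriction of this linear form to $H^1(\Gamma,k)$ is evaluation on $z$. So, modulo $\epsilon$, the residue of $\theta$ is nonzero at $e$ and zero at all other nodes. On the normalization $\P^1$ of $D$, the differential $\theta$ then has exactly two poles, both simple, and consequently no zero. Write $\theta=\Theta(u,v)\,du/u$ near $q$. It follows that the coefficient of $v$ in $\Theta$ is a unit.

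On the trivial deformation of $T\setminus\{\infty\}$ write $\theta=\theta_0+\epsilon\theta_1$. Substituting $v=\epsilon/u$, we see that $\theta_1$ has order exactly $-2$ at $\infty$. But $\theta_1$ is $\sigma$-invariant, so it lies in $k(y)\,dy$. The orders of $y$ and $dy$ at $\infty$ are $-p$ and $p-3$. Hence the order of $\theta_1$ is congruent to $-3$ modulo $p$, a contradiction.
\end{proof}

To obtain a counterexample on the whole of $\sgbar$ we need an invariant of $B$ itself. We use a curve whose wild components can be removed equivariantly from its universal deformation.

\begin{Theorem}\label{failure}
If $p\le g-2$, then $f:\sgbar\to\pgbar$ is not a closed embedding, either on the even or on the odd part of $\sgbar$. The closures in $\pgbar$ of the loci of even and of odd theta characteristics are not normal, and $f$ is their normalization.
\end{Theorem}

\begin{proof}
The morphism $f$ is finite and injective, its source is normal, and by Proposition~\ref{tame} it is an embedding over smooth curves. So $f$ is the normalization of its image. It suffices to find spin curves of both parities at which $A^G\to B^G$ is not surjective.

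Choose smooth two-pointed curves $(D_i,o_i,q_i)$, $i=1,2$, of positive genera adding up to $g-p$. Choose them without automorphisms and not isomorphic to each other. Let $T_1$ and $T_2$ be copies of $\P^1$. Form $C$ by gluing
\begin{itemize}
\item $o_1$ to $o_2$, giving a node $o$;
\item $q_i$ to $\infty\in T_i$, giving nodes $q_1$ and $q_2$;
\item $j\in T_1$ to $j\in T_2$ for every $j\in\Fp$, giving nodes $e_j$.
\end{itemize}
The dual graph has $4$ vertices and $p+3$ edges, so $C$ is stable of genus $g$. Its automorphism group is the affine group $\Fp\rtimes\Fp^*$, acting simultaneously on $T_1$ and $T_2$. Let $\sigma$ be the translation by $1$, and put $\Tr=\sum_{j\in\Fp}\sigma^j$.

Take $\Sigma$ to be the set of all nodes, and orient every $e_j$ from $T_1$ to $T_2$. Let $\eta$ be $\OO(-1)$ on $T_1$ and $T_2$, and any theta characteristic on $D_1$ and $D_2$. Both parities occur, and $G=\Aut(C)$. All vertices of $\Gamma$ have even valence, so the set $\gamma$ of all edges lies in $H_1(\Gamma,\Z/2)$. Write $\tau_i=t_{q_i}$.

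\emph{Step 1: the ideal $(t_o)$ has a $\sigma$-invariant generator.} Choose formal coordinates $u,v$ on $\cC$ at $e_0$, and transport them by the powers of $\sigma$ to the other $e_j$. This is possible because $\sigma$ permutes these nodes freely. Over each quotient $\Lambda=R/\m^r$, remove the nodes $e_j$ from $\cC_\Lambda$, and fill in the punctured branches with the discs $\Spec\Lambda[[u]]$ and $\Spec\Lambda[[v]]$.

The structure sheaf of the new curve is the kernel of the map which sends a function on the complement of the $e_j$ to its polar parts in $\Lambda((u))/\Lambda[[u]]$ and $\Lambda((v))/\Lambda[[v]]$. This is a map of $\Lambda$-flat sheaves, and it is surjective because it is so modulo $\m$. Hence the kernel is flat and commutes with base change. We obtain a formal deformation over $R$ of the chain $T_1\cup D_1\cup D_2\cup T_2$. By the choice of coordinates, $\sigma$ acts on it.

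Stabilization contracts $T_1$ and $T_2$ and changes nothing near $o$. It gives a $\sigma$-equivariant deformation of the stable curve $D_1\cup D_2$, and $\sigma$ acts trivially on the closed fibre. So the classifying map from the universal deformation ring of $D_1\cup D_2$ to $R$ has $\sigma$-invariant image. The image of the parameter of the node is the required generator, and we take it as $t_o$.

\emph{Step 2: the $R$-module $(\tau_1\tau_2)^hB_\gamma$ has a $G$-invariant generator.} The element
$$
t_o\prod_{j\in\Fp}\sigma^j(t_{e_0}\tau_1\tau_2)
$$
is $\sigma$-invariant, and it is a unit times the square of $(\tau_1\tau_2)^hs^\gamma$. Units of $R$ are squares, so it equals $\phi^2$ for a generator $\phi$ of $(\tau_1\tau_2)^hB_\gamma$. Since $B$ is a domain, $\sigma\phi=\pm\phi$. The sign is positive because $p$ is odd.

Next we check that $G$ acts trivially on $R\phi/\m\phi$. Lift $\zeta\mapsto a\zeta+c$ to $\eta$ in the same way on $T_1$ and on $T_2$, and by the identity on $D_1$ and $D_2$. Up to a unit,
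$$
\phi=s_o\,s_{q_1}^p\,s_{q_2}^p\prod_js_{e_j}.
$$
By Lemma~\ref{weights}~(iii), the character of $R\phi/\m\phi$ is that of the line
$$
\Big(\eta_\infty^{\otimes p}\otimes\bigotimes_{j\in\Fp}\eta_j\Big)^{\otimes2}
=\omega_\infty^{\otimes p}\otimes\bigotimes_{j\in\Fp}\omega_j ,
$$
where the fibres are taken on $\P^1$. This character is $a^{-p}a^p=1$. After averaging over $\Fp^*$, we may therefore assume that $\phi\in B^G$.

\emph{Step 3: if $\phi$ lifts to $A^G$, then $1\in\Tr\big((\tau_1\tau_2)^{-h}R\big)$.} Let $\phi=\rho(\sum a_z)$ with $\sum a_z$ invariant, so that $\sigma(a_z)=a_{\sigma z}$. Only the cycles $z\equiv\gamma$ modulo $2$ contribute to $B_\gamma$. Those which are not fixed by $\sigma$ fall into free orbits, and together they contribute an element of $\Tr(B_\gamma)$.

A cycle $z\equiv\gamma$ fixed by $\sigma$ has the same odd coefficient $c$ on all the edges $e_j$. Its coefficients on $o$, $q_1$ and $q_2$ are then $\pm pc$. By Lemma~\ref{weights}~(i),
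$$
\rho(A_z)\subseteq t_o^{h}R\phi\subseteq\m\phi.
$$
Hence $\phi\in\Tr(B_\gamma)+\m\phi$. As $B_\gamma=(\tau_1\tau_2)^{-h}R\phi$, some element of $(\tau_1\tau_2)^{-h}R$ has trace in $1+\m$. Dividing it by this invariant unit proves the claim.

\emph{Step 4: restriction to colliding points.} Introduce variables $u_j$ for $j\in\Fp$, and put
$$
\tau=u_1-u_0,\qquad c_j=\frac{u_j-u_0}{\tau}-j .
$$
Introduce a second set of variables $u_j'$, with $\tau'$ and $c_j'$ defined in the same way. Let
$$
Q=k[[u_0,\tau,c_2,\dots,c_{p-1},u_0',\tau',c_2',\dots,c_{p-1}']].
$$
The substitution $u_j\mapsto u_{j+1}$, $u'_j\mapsto u'_{j+1}$ sends $\tau$ to $(1+c_2)\tau$ and $j+c_j$ to $(j+c_{j+1})/(1+c_2)$, and similarly for the primed variables. So it defines an action of $\Z/p$ on $Q$.

Let $\zeta$ be a coordinate on $D_1$ at $q_1$. Blow up $D_1\times\Spec Q$ along $\zeta-u_0=\tau=0$. The result is a family of nodal curves with closed fibre $D_1\cup T_1$, where $T_1$ has coordinate $(\zeta-u_0)/\tau$. The parameter of its node is $\tau$. The sections $\zeta=u_j$ lift to disjoint sections through the points $j\in T_1$. Do the same for $D_2$ with the primed variables, and glue the two families along these sections and along $o_1$ and $o_2$.

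We obtain a deformation of $C$ over $Q$. The group $\Z/p$ preserves the centres of the blow-ups, so it acts on this deformation, and it induces $\langle\sigma\rangle$ on $C$. Hence the classifying map $R\to Q$ commutes with $\Tr$. It sends $\tau_1$ and $\tau_2$ to unit multiples of $\tau$ and $\tau'$. By Step~3 and the next Lemma, $\phi$ does not lift to $A^G$.
\end{proof}

\begin{Lemma}\label{trace}
No element of $(\tau\tau')^{-h}Q$ has trace $1$.
\end{Lemma}

\begin{proof}
We construct an equivariant operator which removes the poles and fixes $1$. Let $\partial_j=\partial/\partial u_j$. The derivation $\tau\partial_j$ acts continuously on $Q$ and preserves the ideal $(\tau)$. So $\partial_j$ maps $\tau^dQ$ into $\tau^{d-1}Q$ for every $d\in\Z$. The operator
$$
\Omega=\sum_{i<j}(u_i-u_j)^2\partial_i\partial_j
=\Big(\sum_iu_i^2\partial_i\Big)\Big(\sum_j\partial_j\Big)-\sum_{i,j}u_iu_j\partial_i\partial_j
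$$
therefore preserves every $\tau^dQ$. It commutes with $\Z/p$, and it is linear over the primed variables.

We claim that $\Omega$ acts on $\tau^dQ/\tau^{d+1}Q$ as the scalar $-d(d-1)$. The product of $\tau^d$ and a monomial in the $c_j$ is a translation invariant function of the $u_j$, homogeneous of degree $d$. By the second expression for $\Omega$ and Euler's formula, it is an eigenvector with eigenvalue $-d(d-1)$. Moreover, the commutator
$$
[\Omega,u_0]=\sum_{j\ne0}(u_0-u_j)^2\partial_j
$$
maps $\tau^dQ$ into $\tau^{d+1}Q$. The claim follows by continuity.

For $1\le r\le h$ the number $r(r+1)$ is invertible in $k$. By the claim, $1+\Omega/(r(r+1))$ maps $\tau^{-r}Q$ into $\tau^{-r+1}Q$. So
$$
\Pi=\prod_{r=1}^{h}\Big(1+\frac{\Omega}{r(r+1)}\Big)
$$
maps $\tau^{-h}Q$ into $Q$, commutes with $\Tr$, and fixes $1$. Define $\Pi'$ in the same way with the primed variables. If $F\in(\tau\tau')^{-h}Q$ had trace $1$, then $\Pi\Pi'F$ would be an element of $Q$ with trace $1$. This is impossible, because $\Tr$ multiplies the constant term of a power series by $p=0$.
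\end{proof}

\begin{Remark}
The operator $\Omega$ is essentially the Casimir operator of $\mathfrak{sl}_2$. Its eigenvalues reflect a theorem of G.~Almkvist and R.~Fossum \cite{AF}: the $d$-th symmetric power of the indecomposable $(p-1)$-dimensional representation of $\Z/p$ is free unless $d\equiv0,1$ modulo $p$.
\end{Remark}

\end{document}
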